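\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{result}{Result}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Single Molecules in Collective Light-Matter States:\\ Embedding with a Guaranteed Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collective strong coupling involves far more molecules than a first-principles calculation can hold. Embedding approaches keep one molecule explicit and absorb the other $N$ into the Green tensor of the cavity, assuming that they form a linear medium. This work removes that assumption and supplies explicit error bounds. They hold for thermal ensembles with arbitrary anharmonicity, internal interactions and collective coupling strength. At fixed density, the cavity changes single-molecule observables at order $1/N$. The classical radiation-reaction potential can be wrong at this same order. Once two fluctuation terms are added, the error is at most of order $N^{-3/2}$, and of order $N^{-2}$ under inversion symmetry. A first application shows that, to this accuracy, any ensemble acts as an average over empty cavities of different frequencies. We then bound the change of the exact quantum thermal rate constant. This bound is relative to a transition-state rate and therefore remains informative for arbitrarily high barriers.
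\end{abstract}

\maketitle

\section{Introduction}

Molecules inside an optical resonator can hybridize with its modes, and experiments report that this changes their reactivity even in the dark \cite{thomas,review}. The hybridization is usually collective, while a reaction takes place in one molecule. Theory has to connect both scales.

Sch\"afer \cite{schafer} proposed to do so by embedding the ensemble into the dyadic Green tensor, which acts on one explicit molecule through a classical radiation-reaction potential \cite{shortcut}. The cost is independent of the number $N$ of molecules. The construction assumes that the ensemble responds linearly and that the cavity does not change this response. Lindel \textit{et al.}\ \cite{lindel} later quantized the embedding within macroscopic QED, which restores the field fluctuations for a linear medium. Other routes to large $N$ include expansions in $1/N$ \cite{cute,lenk,koner} and collective coupled-cluster theory \cite{castagnola}. For independent molecules, a linear medium is known to emerge as $N\to\infty$ \cite{makri,yuenzhou}.

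However, to our knowledge none of these schemes comes with an error bound at finite $N$ for an anharmonic, interacting ensemble. The usual bounds of open-system theory assume a Gaussian bath or assume control of its higher correlation functions \cite{mascherpa,liu,huang,mozgunov}. The situation is similar for reaction rates. Weak collective effects have been found in transition-state theories, classical rate theories and simulations of specific models \cite{li,campos,du,lindoy24}. Recent exact quantum dynamics covers general harmonic environments \cite{vinther}, and recent rigorous bounds concern golden-rule rates \cite{ohata}. None of this excludes that a nonlinear, correlated ensemble amplifies the local action of the cavity, as has been proposed \cite{sidler}.

We close this gap for thermal ensembles that interact with the explicit molecule through the cavity. The main new ingredient is a bound on a real-time four-point function of the field that does not depend on the potential energy of the ensemble. It fixes the error of the quantized embedding, of the Dyson equation behind it, and of the resulting rate constants.

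Section~\ref{sec:emb} introduces the field bound and the embedding. Section~\ref{sec:app} applies them to the response of a single molecule and to thermal reactions. The proofs are collected in the appendices. All results are analytical.

\section{Embedding an arbitrary ensemble into the electromagnetic environment}\label{sec:emb}

We use the length-gauge Pauli-Fierz Hamiltonian with finitely many modes,
\begin{equation}\label{eq:H}
H=H_m(t)+H_E+\frac12\sum_k\Big[p_k^2+\big(\omega_kq_k-D_k-\bm\lambda_k\cdot\mathbf R\big)^2\Big].
\end{equation}
The explicit molecule has an arbitrary Hamiltonian $H_m(t)$ and bounded dipole components, $\|R_a\|\le r_a$ for $a=x,y,z$. The ensemble has the Hamiltonian $H_E=\sum_i\mathbf p_i^2/2m_i+U(\mathbf r_1,\mathbf r_2,\dots)$, with any particle statistics. We require only that $H_E$ is bounded below and has a finite partition function at all temperatures. Electrons and nuclei with their full Coulomb interaction in a container are an example. The projected ensemble dipoles $D_k$ are real functions of the positions with bounded gradients, typically $D_k=\sum_iZ_ie\,\bm\lambda_{ki}\cdot\mathbf r_i$.

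The environment of the molecule is the filled cavity,
\begin{equation}
H_F=H_E+\frac12\sum_k(p_k^2+y_k^2),\qquad y_k=\omega_kq_k-D_k .
\end{equation}
It is in its exact thermal state $\rho=e^{-\beta H_F}/Z_F$. Its transverse field at the molecule is
\begin{equation}
E_a=\lambda_aY_a,\qquad Y_a=\sum_ke_{ka}y_k,\qquad \lambda_a^2=\sum_k\lambda_{ka}^2,\qquad e_{ka}=\lambda_{ka}/\lambda_a ,
\end{equation}
where components with $\lambda_a=0$ are omitted. Thus $H=H_m+H_{\rm dse}+H_F+V$, with the coupling $V=-\sum_aR_aE_a$ and the dipole self-energy $H_{\rm dse}=\frac12\sum_k(\bm\lambda_k\cdot\mathbf R)^2$. We call the ensemble inversion symmetric if a unitary leaves $H_E$ invariant and reverses all $D_k$. Odd correlation functions of the field then vanish.

The response and noise kernels of the filled cavity are
\begin{equation}
K_{ab}(t)=\frac i\hbar\langle[E_a(t),E_b]\rangle,\qquad S_{ab}(t)=\frac12\langle\{E_a(t),E_b\}\rangle .
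\end{equation}
They define the exact dressed Green tensor $\mathbf G$ through $\mu_0\omega^2G_{ab}(\omega)=\int_0^\infty e^{i\omega t}K_{ab}(t)\,dt-\sum_k\lambda_{ka}\lambda_{kb}$. Conversely, $\mathbf G$ fixes both kernels by the fluctuation-dissipation theorem,
\begin{equation}\label{eq:J}
S_{ab}(t)-\frac{i\hbar}2K_{ab}(t)=\int_{-\infty}^\infty d\omega\,J_{ab}(\omega)e^{-i\omega t},\qquad
J_{ab}(\omega)=\frac{\hbar\mu_0}{\pi}\frac{\omega^2\,{\rm Im}\,G_{ab}(\omega)}{1-e^{-\beta\hbar\omega}} .
\end{equation}
No linearity is assumed here. $\mathbf G$ is simply what a weak probe of the filled cavity measures.

\subsection{How Strongly Can an Ensemble Make the Field Fluctuate?}

The ensemble enters our general bounds through one frequency and one energy,
\begin{equation}\label{eq:Omega}
\Omega^2=\max_a\Big[\sum_ke_{ka}^2\omega_k^2+\sup_{\mathbf r_1,\mathbf r_2,\dots}\sum_i\frac1{m_i}\Big|\nabla_i\sum_ke_{ka}D_k\Big|^2\Big],
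\qquad \Theta=\theta(\Omega),\qquad \theta(\omega)=\frac{\hbar\omega}2\coth\frac{\beta\hbar\omega}2 .
\end{equation}
For one uniform mode, $\Omega^2=\omega_c^2+\omega_P^2$, where $\omega_P$ is the plasma frequency of the ensemble. It depends on the density, but neither on $N$ nor on $U$. We will often use $\Theta\ge1/\beta$ and $\Theta\ge\hbar\Omega/2$.

\begin{result}\label{r1}
For every ensemble, all components $a,b$ and all times $t$,
\begin{equation}\label{eq:field}
\langle Y_a\rangle=0,\qquad \langle Y_a^2\rangle\le\Theta,\qquad \langle Y_b\,Y_a(t)^2\,Y_b\rangle\le13\,\Theta^2 .
\end{equation}
\end{result}

An empty single-mode cavity saturates the second bound and gives $3\Theta^2$ in the third at $t=0$. No choice of $U$ can therefore push the field far beyond the fluctuations of a thermal oscillator of frequency $\Omega$, even close to a phase transition of the ensemble.

The variance bound follows from two sum rules by the argument of Falk and Bruch \cite{falk,dls}. Related sum rules forbid superradiant transitions \cite{rzazewski}, and Brorsen \cite{brorsen} recently used them to bound the ground-state variance of the vector potential. The four-point bound needs a different idea, because equal-time moments do not control products at unequal times. Appendix~\ref{app:field} shows that acting with $Y_b$ on the thermal state supplies only a limited amount of free energy. This amount is conserved, and it limits the field at all later times.

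\subsection{Completing the Radiation-Reaction Potential}

The small parameter of the embedding is
\begin{equation}
\epsilon=\nu t,\qquad \nu=\frac{\sqrt\Theta}\hbar\sum_a\lambda_ar_a .
\end{equation}
It contains the single-molecule coupling and no factor $\sqrt N$. By the \emph{collective limit} we mean $N\to\infty$ with $\lambda_a^2\propto1/N$ at fixed $\Omega$, $r_a$, $\beta$ and $t$. In this limit $\epsilon^2\propto1/N$.

Let the initial state be $\rho_m\otimes\rho$ with arbitrary $\rho_m$, and let $A$ be a molecular observable with $\|A\|\le1$, for instance a product yield. Its exact expectation value under Eq.~\eqref{eq:H} is $A_{\rm ex}(t)$. In the following, molecular operators evolve with $H_m+H_{\rm dse}$, and $\langle\cdot\rangle_m$ is the average in $\rho_m$. With $A_0(t)=\langle A(t)\rangle_m$ and $B_a(t_1)=\frac i\hbar[A(t),R_a(t_1)]$, the embedded prediction is
\begin{equation}\label{eq:emb}
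A_{\rm emb}=A_0+\sum_{ab}\int_0^t\!dt_1\!\int_0^{t_1}\!dt_2\Big[K_{ab}(t_1-t_2)\,\tfrac12\big\langle\{B_a(t_1),R_b(t_2)\}\big\rangle_m
+S_{ab}(t_1-t_2)\,\tfrac i\hbar\big\langle[B_a(t_1),R_b(t_2)]\big\rangle_m\Big].
\end{equation}
This is the standard second-order expression of open-system theory, evaluated with the dressed Green tensor. What is new is the control of its remainder.

\begin{result}\label{r2}
For every ensemble, every $N$ and all $t\ge0$,
\begin{equation}\label{eq:main}
|A_{\rm ex}-A_0|\le2\epsilon^2,\qquad
|A_{\rm ex}-A_{\rm emb}|\le\begin{cases}5\epsilon^3&\text{in general,}\\ 9\epsilon^4&\text{with inversion symmetry.}\end{cases}
\end{equation}
The exact dynamics in a harmonic bath with the same $\mathbf G$ differs from $A_{\rm emb}$ by at most $2\epsilon^4$. Removing $H_{\rm dse}$ changes $A_0$ by at most $\hbar\nu^2t/2\Theta$.
\end{result}

The proof is given in Appendix~\ref{app:dyn}. It justifies replacing the filled cavity by a harmonic bath \cite{feynman,lindel}, including at ultrastrong collective coupling.

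To recover the radiation-reaction potential, measure $\mathbf R$ from its initial mean and define $\varphi_{ab}(t)=\sum_k\lambda_{ka}\lambda_{kb}-\int_0^tK_{ab}(t')dt'$. The transform of $\varphi$ is $-i\mu_0\omega\mathbf G$. Now drop the noise term in Eq.~\eqref{eq:emb}, and replace $\frac12\langle\{B,R\}\rangle_m$ by $\langle B\rangle_m\langle R\rangle_m$, both there and in the first-order contribution of $H_{\rm dse}$. An integration by parts leaves
\begin{equation}
\sum_a\int_0^tdt_1\,\langle B_a(t_1)\rangle_m\,E_{r,a}(t_1),\qquad
E_{r,a}(t_1)=-\sum_b\int_0^{t_1}dt_2\,\varphi_{ab}(t_1-t_2)\,\partial_{t_2}\langle R_b(t_2)\rangle_m .
\end{equation}
This is the leading effect of the potential $-\mathbf R\cdot\mathbf E_r$ of Ref.~\cite{schafer}. The two discarded pieces, the field noise and the dipole covariance, are of the same order as the piece that is kept.

\subsection{The Dyson Equation at Finite $N$}

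Result~\ref{r2} uses the exact $\mathbf G$. A first-principles scheme builds it from the polarizabilities of bare molecules. We can bound this step too, for one mode and one polarization, in the dilute setting of Ref.~\cite{schafer}.

Let $H_E=\sum_{j=1}^Nh_j$ describe distinguishable molecules that interact only through the cavity, and let $D=\sum_jd_j$ with $d_j=\bm\lambda_j\cdot\mathbf R_j$ and $\|d_j\|\le d$. The molecules may be anharmonic and all different. With their bare thermal polarizabilities $\bm\alpha_j$, the Dyson equation gives
\begin{equation}\label{eq:dyson}
\mu_0G_{\rm Dy}(\omega)=\frac{\lambda^2}{\omega_c^2-\omega^2\big[1+\sum_j\bm\lambda_j\cdot\bm\alpha_j(\omega)\cdot\bm\lambda_j\big]} .
\end{equation}

\begin{result}\label{r3}
Let $\gamma=Nd^2/\hbar$, $\ell=\ln[\sinh(\beta\hbar\Omega/2)/\sinh(\beta\hbar\omega_c/2)]$ and $\Lambda=3+\beta\hbar\Omega+\ell+\hbar\gamma/\Theta$. For all $t\ge0$,
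\begin{equation}\label{eq:dysonerr}
|K(t)-K_{\rm Dy}(t)|\le\lambda^2\Delta(t),\qquad
\Delta(t)=4\gamma\sqrt{\frac\Lambda N}\,\Big(1+\frac{3\Theta t}\hbar\Big)(1+\Omega t).
\end{equation}
In the collective limit at fixed $\gamma$, Eq.~\eqref{eq:emb} evaluated with $G_{\rm Dy}$ differs from $A_{\rm ex}$ by $O(N^{-3/2}\ln N)$.
\end{result}

The bound grows only quadratically in time. Appendix~\ref{app:dyson} contains the proof.

For a pure initial state and one polarization, a calculation has four steps. (1) Obtain $G$ from Eq.~\eqref{eq:dyson}, from a better linear-response calculation or from experiment. (2) Form $J$ by Eq.~\eqref{eq:J}. (3) With $H_m'=H_m+H_{\rm dse}$ and $\psi_\omega(0)=\psi_2(0)=0$, propagate
\begin{equation}
i\hbar\dot\psi_0=H_m'\psi_0,\qquad
i\hbar\dot\psi_\omega=(H_m'+\hbar\omega)\psi_\omega-R\psi_0,\qquad
i\hbar\dot\psi_2=H_m'\psi_2-R\!\int\! d\omega\,J(\omega)\psi_\omega .
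\end{equation}
(4) Evaluate $A_{\rm emb}=\langle\psi_0|A|\psi_0\rangle+2\,{\rm Re}\langle\psi_0|A|\psi_2\rangle+\int d\omega\,J(\omega)\langle\psi_\omega|A|\psi_\omega\rangle$. These equations are the first two orders of the Dyson series in Sternheimer form, as used for photons in Ref.~\cite{flick}. They involve the explicit molecule only, so their cost does not depend on $N$.

\section{Application of the error bounds}\label{sec:app}

\subsection{What the Single Molecule Sees}

Consider one polarization. Appendix~\ref{app:field} shows that there is a probability measure $W$ on the positive frequencies with
\begin{equation}\label{eq:W}
K(t)=\lambda^2\!\int\! W(d\omega)\,\omega\sin\omega t,\qquad
S(t)=\lambda^2\!\int\! W(d\omega)\,\theta(\omega)\cos\omega t,\qquad
\int\! W(d\omega)\,\omega^2\le\Omega^2 .
\end{equation}
The ensemble can move spectral weight but cannot create any, much as in the Barnett-Loudon sum rule for dielectrics \cite{barnett}.

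An empty single-mode cavity of frequency $\omega$, with the same $\lambda$ and temperature, corresponds to a point mass $W$ and has the same $H_{\rm dse}$. Let $A^{(\omega)}_{\rm ex}$ be the exact result in that cavity. Equation~\eqref{eq:emb} is affine in $W$, so $A_{\rm emb}=\int W(d\omega)A^{(\omega)}_{\rm emb}$. The harmonic case of Result~\ref{r2} gives $|A^{(\omega)}_{\rm ex}-A^{(\omega)}_{\rm emb}|\le2\epsilon^4\theta(\omega)^2/\Theta^2$. Since $\theta(\omega)^2\le(\hbar\omega/2)^2+\beta^{-2}$, the average of $\theta^2$ is at most $2\Theta^2$. For an inversion-symmetric ensemble we obtain
\begin{equation}\label{eq:avg}
\Big|A_{\rm ex}-\int W(d\omega)\,A_{\rm ex}^{(\omega)}\Big|\le13\,\epsilon^4 .
\end{equation}
Without the symmetry, the right-hand side is $5\epsilon^3+4\epsilon^4$. Up to this error, \emph{no ensemble changes a molecular observable by more than the best-tuned empty cavity with the same single-molecule coupling.}

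This is compatible with the nonmonotonic dependence on $N$ found in Ref.~\cite{schafer}. For a lossless resonant Lorentz ensemble, the sum in Eq.~\eqref{eq:dyson} equals $\omega_P^2/(\omega_c^2-\omega^2)$. The measure $W$ then consists of the two polaritons
\begin{equation}
\omega_\pm=\sqrt{\omega_c^2+\omega_P^2/4}\pm\omega_P/2,\qquad W_\pm=\frac{\omega_\pm}{\omega_++\omega_-}.
\end{equation}
At fixed cavity volume $\omega_P\propto\sqrt N$. Adding molecules therefore scans the detuning curve of the empty cavity, including any oscillations and sign changes of that curve.

A minimal example shows that the fluctuation terms are needed. Take a symmetric double well with negligible tunneling, $H_m=0$ and $R=r\sigma_z$, prepared with $A=\sigma_x=1$. The mean dipole vanishes at all times. The radiation-reaction potential is then zero and predicts $A=1$, a familiar weakness of mean-field radiation theories \cite{crisp}. Equation~\eqref{eq:emb} gives instead
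\begin{equation}
1-A_{\rm emb}=\frac{4r^2\lambda^2}{\hbar^2}\int W(d\omega)\,\theta(\omega)\frac{1-\cos\omega t}{\omega^2}
\ \ge\ \frac{2r^2\lambda^2t^2}{\beta\hbar^2}\Big(1-\frac{\Omega^2t^2}{12}\Big),
\end{equation}
where we used $\theta\ge1/\beta$ and $1-\cos x\ge x^2/2-x^4/24$. For $0<\Omega t<\sqrt{12}$ and any ensemble, the classical embedding thus has an error of order $1/N$ in the collective limit and misses the entire effect. For an empty cavity $1-A_{\rm emb}\simeq2\epsilon^2$ at short times, so the constant 2 in Eq.~\eqref{eq:main} is optimal.

\subsection{Limits on Modifying Chemistry with Collective Strong Coupling}

An absolute error says little about an activated reaction, whose yield per picosecond may be $10^{-15}$. We need an error that carries the same Arrhenius factor as the rate.

Let $H_m$ now describe distinguishable nuclei on a time-independent potential energy surface, with a finite partition function and a bounded dipole function. It may include any number of solvent or bath coordinates. Let $P$ project on the product region and let $Q=1-P$. The exact quantum rate constant \cite{mst} is $\Gamma=\Phi/Z$, evaluated at a plateau time $t$, with
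\begin{equation}\label{eq:mst}
\Phi=\frac1{Z_F}\int_0^tdt'\,\Tr\big[\dot P\,e^{-\beta H/2+iHt'/\hbar}\,\dot P\,e^{-\beta H/2-iHt'/\hbar}\big],\qquad
Z=\frac{\Tr[Qe^{-\beta H}]}{Z_F},\qquad \dot P=\frac i\hbar[H,P].
\end{equation}
It includes tunneling, recrossing and all equilibrium correlations between molecule, cavity and ensemble. The subscript 0 denotes the same quantities for $H_m$ alone. Our reference scale is
\begin{equation}
\Phi_Q=\frac2{\beta\hbar}\Tr\big[Pe^{-\beta H_m/2}Qe^{-\beta H_m/2}\big],\qquad \kappa=\Phi_0/\Phi_Q .
\end{equation}
For $\hbar\to0$, the two positions in this trace differ by a Gaussian step of variance $\beta\hbar^2/4m$. Then $\Phi_Q/Z_0$ becomes the classical transition-state rate and $\kappa$ the transmission coefficient.

Let $\Phi_{\rm emb}$ and $Z_{\rm emb}$ be the expansions through second order in the coupling of the explicit molecule, as specified in Appendix~\ref{app:rate}. They depend on the ensemble only through $\mathbf G$.

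\begin{result}\label{r4}
Assume $\beta\hbar\nu\le1/2$. Set $t_*=t+2\beta\hbar$ and
\begin{equation}
\delta_n=C_n\frac{t_*}{\beta\hbar}(\nu t_*)^n,\qquad C_2=3,\quad C_3=18,\quad C_4=7 .
\end{equation}
For every ensemble and every potential energy surface,
\begin{equation}
|\Phi-\Phi_0|\le\delta_2\Phi_Q,\qquad|Z-Z_0|\le\delta_2Z_0,\qquad
|\Phi-\Phi_{\rm emb}|\le\delta_3\Phi_Q,\qquad|Z-Z_{\rm emb}|\le\delta_3Z_0 .
\end{equation}
With inversion symmetry, $\delta_3$ may be replaced by $\delta_4$. In particular, if $\kappa>0$ and $\delta_2<1$,
\begin{equation}\label{eq:rate}
\Big|\frac\Gamma{\Gamma_0}-1\Big|\le\Big(1+\frac1\kappa\Big)\frac{\delta_2}{1-\delta_2}.
\end{equation}
\end{result}

As an illustration, take one uniform infrared mode of volume $\mathcal V=(5\,\mu{\rm m})^3$, with $\lambda^2=1/\varepsilon_0\mathcal V$, filled with water at 300~K. Counting every electron gives $\hbar\Omega\approx21.5$~eV and $\Theta\le11$~eV. For $r=3$~D and $t=1$~ps we have $\nu\approx3.8\times10^9\,{\rm s}^{-1}$, so that
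\begin{equation}
\delta_2\approx2\times10^{-3},\qquad\delta_4\approx7\times10^{-8}.
\end{equation}
These numbers hold for the fully interacting liquid of $4\times10^{12}$ molecules. A purely vibrational model with $\hbar\Omega=0.15$~eV gives $\delta_2\approx1.3\times10^{-5}$. Within Eq.~\eqref{eq:H}, a large change of the rate thus requires a small $\kappa$, a long plateau time, or a much larger summed single-molecule coupling. This agrees with the finding that quantum cavity effects are strongest at low friction \cite{lindoy23}.

The results have definite limits. They are nonperturbative in the collective coupling but informative only for $\nu t\ll1$, so they do not cover single-molecule strong coupling. The filled cavity must be in thermal equilibrium. The constants $\lambda_a$ and $\Omega$ depend on the set of retained modes, and the ultraviolet limit is not treated. As in the applications of Ref.~\cite{schafer}, there is no Coulomb contact between the explicit system and the ensemble. Neighbors in contact have to be made explicit, which enlarges $r_a$. A local effect that survives the collective limit must come from outside these assumptions.

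\section{Conclusion}

We have shown that the dressed Green tensor determines the dynamics of a single molecule under collective strong coupling, up to an explicit error, whether or not the ensemble is a linear medium. Adding field noise and the dipole covariance to the radiation-reaction potential lowers the error from the size of the effect, $1/N$, to $N^{-3/2}$, or to $N^{-2}$ with inversion symmetry. For dilute ensembles in one mode, bare polarizabilities suffice for an accuracy $N^{-3/2}\ln N$. The same estimates exclude a collective amplification of exact thermal rate constants within the model.

Two extensions remain open. One is a density functional for the dipole covariance, which would bring the completed embedding into standard real-time codes. The other is a version of the bounds that allows short-range contact between the molecule and the ensemble.

\appendix

\section{Bounds on the field}\label{app:field}

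Throughout, $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $\mathcal S(\sigma\|\rho)=\Tr\sigma(\ln\sigma-\ln\rho)$. We write $\bar Y$ for $Y$ clipped to an interval $[-c,c]$.

\emph{Sum rules.} Fix a component and drop its index. For $0\le\eta<1$ let $H_\eta=H_F-\eta Y^2/2$. Its partition function is finite because $Y^2\le\sum_ky_k^2$. The operator $\Pi=\sum_ke_kp_k/\omega_k$ satisfies
\begin{equation}
\tfrac i\hbar[\Pi,Y]=1,\qquad\tfrac i\hbar[\Pi,H_\eta]=(1-\eta)Y .
\end{equation}
Moreover $[Y,[H_\eta,Y]]\le\hbar^2\Omega^2$ by Eq.~\eqref{eq:Omega}, and the same holds for $\bar Y$.

Let $\mathcal E_n$ and $\pi_n$ be the energies and Boltzmann weights of $H_\eta$. The second commutator reads $(1-\eta)Y_{nm}=\frac i\hbar(\mathcal E_m-\mathcal E_n)\Pi_{nm}$. Hence $Y_{nm}=0$ for equal energies, so $\langle Y\rangle=0$ and the field has no zero-frequency weight. Define the positive measure
\begin{equation}
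W_\eta=\sum_{\mathcal E_n\ne\mathcal E_m}|Y_{nm}|^2\frac{\pi_n-\pi_m}{\mathcal E_m-\mathcal E_n}\,\delta_{|\mathcal E_m-\mathcal E_n|/\hbar}.
\end{equation}
The thermal average of the first commutator shows that its mass is $1/(1-\eta)$. Its second moment is $\langle[Y,[H_\eta,Y]]\rangle_\eta/\hbar^2\le\Omega^2$. For $\eta=0$, the spectral representations of $K$ and $S$ give Eq.~\eqref{eq:W} with $W=W_0$.

For general $\eta$ we have $\langle Y^2\rangle_\eta=\int\theta\,dW_\eta$. The series
\begin{equation}\label{eq:mats}
\theta(\omega)=\frac1\beta+\frac2\beta\sum_{n\ge1}\frac{\omega^2}{\omega^2+(2\pi n/\beta\hbar)^2}
\end{equation}
shows that $\theta$ is increasing and concave in $\omega^2$. Jensen's inequality gives $\langle Y^2\rangle_\eta\le\Theta/(1-\eta)$, which includes the variance bound.

\emph{Free energy needed for a large field.} The free energy $f(\eta)$ of $H_\eta$ obeys $-f'(\eta)=\langle Y^2\rangle_\eta/2$. Therefore $f(0)-f(\eta)\le-\frac\Theta2\ln(1-\eta)$. For any state $\sigma$, the Gibbs variational principle for $H_\eta$ reads $f(0)+\mathcal S(\sigma\|\rho)/\beta-\frac\eta2\Tr\sigma Y^2\ge f(\eta)$. Together,
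\begin{equation}\label{eq:cost}
\eta\Tr\sigma Y_a^2\le\frac2\beta\,\mathcal S(\sigma\|\rho)-\Theta\ln(1-\eta).
\end{equation}

\emph{Free energy supplied by one field operator.} Let $m=\langle\bar Y_b^2\rangle\le\Theta$ and
\begin{equation}
\sigma=\bar Y_b\rho\bar Y_b/m,\qquad\sigma'=\rho^{1/2}\bar Y_b^2\rho^{1/2}/m .
\end{equation}
These states have the same nonzero eigenvalues and thus the same entropy. Consequently,
\begin{equation}
\mathcal S(\sigma\|\rho)-\mathcal S(\sigma'\|\rho)=\beta\Tr(\sigma-\sigma')H_F=\frac\beta{2m}\langle[\bar Y_b,[H_F,\bar Y_b]]\rangle\le\frac{\beta\hbar^2\Omega^2}{2m}.
\end{equation}
The map $g\mapsto\rho^{1/2}g(Y_b)\rho^{1/2}$ is a channel from classical densities $g$, taken relative to the thermal distribution of $Y_b$, to quantum states. It sends $1$ to $\rho$ and $\bar Y_b^2/m$ to $\sigma'$. Relative entropy does not increase under a channel \cite{lindblad}. With Jensen's inequality, $\mathcal S(\sigma'\|\rho)\le\langle(\bar Y_b^2/m)\ln(\bar Y_b^2/m)\rangle\le\ln(\langle\bar Y_b^4\rangle/m^2)$.

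Put $u=m/\Theta\le1$ and $M=\max\{13,\langle\bar Y_b^4\rangle/\Theta^2\}$. Since $\ln M>2$, the function $u\ln(M/u^2)$ increases on $(0,1]$. Hence
\begin{equation}\label{eq:supply}
m\,\mathcal S(\sigma\|\rho)\le\Theta\ln M+\beta\hbar^2\Omega^2/2 .
\end{equation}

\emph{Closing the estimate.} Time evolution with $H_F$ conserves $\mathcal S(\sigma\|\rho)$. Apply Eq.~\eqref{eq:cost} with $\eta=12/13$ to the evolved state and multiply by $m/\Theta^2$. Using $\beta\Theta\ge1$ and $\hbar\Omega\le2\Theta$,
\begin{equation}\label{eq:close}
\frac{12}{13}\,\frac{\langle\bar Y_bY_a(t)^2\bar Y_b\rangle}{\Theta^2}\le2\ln M+4+\ln13 .
\end{equation}
Suppose $M>13$. Choosing $a=b$ and $t=0$ then gives $\frac{12}{13}M-2\ln M-4-\ln13\le0$. The left side increases for $M\ge13$ and equals $8-3\ln13>0$ at $M=13$, a contradiction. So $M=13$, and the right side of Eq.~\eqref{eq:close} is below 12. This proves
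\begin{equation}\label{eq:two}
\|Y_a(t)\bar Y_b\rho^{1/2}\|_2\le\sqrt{13}\,\Theta
\end{equation}
for every clipping level. As $c\to\infty$, $\bar Y_b\rho^{1/2}\to Y_b\rho^{1/2}$ in norm. Since $Y_a(t)$ is closed, the bound passes to the limit. \hfill$\square$

\section{Error of the embedded dynamics}\label{app:dyn}

Let $U(s,s')$ be the unitary propagator of a bounded Hermitian generator $v(s)$ on $[0,L]$, and let $U_k$ be the terms of its Dyson series. Apply Duhamel's formula $l$ times from the left and $n-l$ times from the right. With $s_0=L$ and $s_{n+1}=0$,
\begin{equation}
U(L,0)-\sum_{k<n}U_k=(-i)^n\int_{L>s_1>\dots>s_n>0}d^ns\;v(s_1)\cdots v(s_l)\,U(s_l,s_{l+1})\,v(s_{l+1})\cdots v(s_n).
\end{equation}
Writing $v^l$ for a product of $l$ generators at arbitrary times, we get
\begin{equation}\label{eq:rem}
\Big|\Big\langle\phi,\Big(U-\sum_{k<n}U_k\Big)\psi\Big\rangle\Big|\le\frac{L^n}{n!}\,\sup\|v^l\phi\|\,\sup\|v^{n-l}\psi\| .
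\end{equation}
A fourth-order remainder therefore needs only two field operators on each side. We apply Eq.~\eqref{eq:rem} with clipped fields in the generator. All estimates are uniform in the clipping level by Eq.~\eqref{eq:two}, so the clipping can be removed at the end.

Let $U$ be the interaction-picture propagator of $V$. The molecular operator $A=A(t)$ is the mean of the unitaries $A\pm i\sqrt{1-A^2}$, so by linearity we may take it unitary. With $\psi=(\rho_m\otimes\rho)^{1/2}$ and the Hilbert-Schmidt inner product,
\begin{equation}
A_{\rm ex}=\big\langle A^\dagger\psi,\,(A^\dagger UA)^\dagger U\,\psi\big\rangle .
\end{equation}
The product $(A^\dagger UA)^\dagger U$ is a propagator on an interval of length $2t$. Its generator has the form $\sum_aR_a'E_a(t')/\hbar$ with molecular operators $\|R_a'\|\le r_a$. Both vectors are products of a normalized molecular factor with $\rho^{1/2}$. On either vector, Result~\ref{r1} bounds the action of $v$ by $\nu$ and that of $v^2$ by $\sqrt{13}\,\nu^2$. The remainders for $n=2,3,4$ are thus at most
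\begin{equation}
\frac{(2\epsilon)^2}2=2\epsilon^2,\qquad\sqrt{13}\,\frac{(2\epsilon)^3}6\le5\epsilon^3,\qquad13\,\frac{(2\epsilon)^4}{24}\le9\epsilon^4 .
\end{equation}

The first-order term vanishes because $\langle E_a\rangle=0$, and the third-order term vanishes under inversion symmetry. The second-order term is the ordered integral of $\frac i\hbar\sum_{ab}\langle[E_a(t_1)B_a(t_1),E_b(t_2)R_b(t_2)]\rangle$. The identity $[EB,E'R]=\frac12[E,E']\{B,R\}+\frac12\{E,E'\}[B,R]$ turns it into Eq.~\eqref{eq:emb}.

In a harmonic bath the odd orders vanish, and Wick's theorem replaces 13 by 3. This gives $2\epsilon^4$. Finally, $0\le H_{\rm dse}\le\hbar^2\nu^2/2\Theta$, so $\|[H_{\rm dse},A']\|\le\hbar^2\nu^2/2\Theta$ whenever $\|A'\|\le1$. Duhamel's formula gives the last claim of Result~\ref{r2}. \hfill$\square$

\section{Error of the Dyson equation}\label{app:dyson}

\emph{An exact equation of motion.} Here $Y=\omega_cq-D$. Let $D^0(t)$ evolve with $H_E$ alone, and define
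\begin{equation}
\hat a(t)=\tfrac i\hbar[D^0(t),D]=\sum_j\hat a_j(t),\qquad a(t)=\langle\hat a(t)\rangle_E,\qquad\delta\hat a=\hat a-a .
\end{equation}
The average is over the bare thermal ensemble, so the transform of $a$ is the sum in Eq.~\eqref{eq:dyson}. For a matter operator $O$ we have $[Y^2,O]=\{Y,[O,D]\}$. Duhamel's formula then gives
\begin{equation}
D(t)=D^0(t)+\int_0^tdt'\,e^{iH_Ft'/\hbar}\,\tfrac12\{Y,\hat a(t-t')\}\,e^{-iH_Ft'/\hbar}.
\end{equation}
Write $\chi_O(t)=\frac i\hbar\langle[O(t),Y]\rangle$ and $\chi=\chi_Y=K/\lambda^2$. Taking the commutator with $Y$ yields $\chi_D=-a+a*\chi+\xi$, where
\begin{equation}
\xi(t)=-\langle\delta\hat a(t)\rangle+\int_0^tdt'\,\chi_{T(t-t')}(t'),\qquad T(t)=\tfrac12\{Y,\delta\hat a(t)\}.
\end{equation}
The function $\chi_{\omega_cq}=\chi+\chi_D$ has second derivative $-\omega_c^2\chi$, initial value 0 and initial slope $\omega_c^2$. After a Laplace transform, these relations combine to
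\begin{equation}
(1-\tilde\chi)\,(1+\tilde a+\omega_c^2/s^2)=1+\tilde\xi .
\end{equation}
Setting $\xi=0$ gives Eq.~\eqref{eq:dyson}. Therefore
\begin{equation}\label{eq:diff}
\chi-\chi_{\rm Dy}=-\xi+\chi_{\rm Dy}*\xi .
\end{equation}
In equilibrium $\tilde a=\sum_nf_n/(s^2+\omega_n^2)$ with $f_n\ge0$, and the $f$-sum rule gives $\sum_nf_n\le\Omega^2-\omega_c^2$. Thus $\chi_{\rm Dy}$ is the response of a harmonic ensemble and has the form \eqref{eq:W}. In particular, $|\chi_{\rm Dy}|\le\Omega$. It remains to bound $\xi$.

\emph{Self-averaging.} In the bare ensemble the $\hat a_j(t)$ are independent, with norms at most $2d^2/\hbar$. Hoeffding's lemma \cite{hoeffding} gives $\langle e^{x\delta\hat a}\rangle_E\le e^{2x^2\gamma^2/N}$ for real $x$. A Gaussian average over $x$ yields $\langle e^O\rangle_E\le\sqrt2$ for $O=N\delta\hat a^2/16\gamma^2$.

To transfer this to the filled cavity, let $z(\omega)=1/[2\sinh(\beta\hbar\omega/2)]$ and let $Z_E$ be the bare partition function. The trace of $e^{-\beta(p^2+Y^2)/2}$ over the mode equals $z(\omega_c)$ for every value of $D$. Two applications of the Golden-Thompson inequality $\Tr e^{X+X'}\le\Tr e^Xe^{X'}$ \cite{simon} give
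\begin{equation}
\Tr e^{-\beta H_F+O}\le z(\omega_c)\,Z_E\,\langle e^O\rangle_E .
\end{equation}
For a lower bound on $Z_F$, shift $q$ by $D/\omega_c$. This replaces $\mathbf p_i$ by $\mathbf p_i-p\nabla_iD/\omega_c$. In a product state with $\langle p\rangle=0$, the energy is then at most $\langle H_E\rangle+\frac12\langle\Omega^2p^2/\omega_c^2+\omega_c^2q^2\rangle$. The variational principle gives $Z_F\ge Z_Ez(\Omega)$. (See Ref.~\cite{pilar} for related free-energy bounds.) Using the variational principle once more, every state $\sigma$ satisfies
\begin{equation}
\Tr\sigma O\le\mathcal S(\sigma\|\rho)+\ln\Tr e^{\ln\rho+O}\le\mathcal S(\sigma\|\rho)+\ell+\ln\sqrt2 .
\end{equation}

The choice $\sigma=\rho$ gives $|\langle\delta\hat a\rangle|\le4\gamma\sqrt{\Lambda/N}$. Next choose $\sigma=\bar Y\rho\bar Y/m$, use Eq.~\eqref{eq:supply} with $M=13$ and $\ln(13\sqrt2)<3$, and remove the clipping. This gives $\|\delta\hat a\,Y\rho^{1/2}\|_2\le4\gamma\sqrt{\Theta\Lambda/N}$.

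Now $T=\delta\hat a\,Y-\frac12\sum_j[d_j,\hat a_j]$, and the last term has norm at most $2\gamma d\le2\gamma\sqrt{\Theta\Lambda/N}$. Hence $\|T\rho^{1/2}\|_2\le6\gamma\sqrt{\Theta\Lambda/N}$. By Cauchy-Schwarz and stationarity, $|\chi_T|\le2\sqrt\Theta\,\|T\rho^{1/2}\|_2/\hbar$. So $|\xi(t)|\le4\gamma\sqrt{\Lambda/N}\,(1+3\Theta t/\hbar)$, and Eq.~\eqref{eq:diff} proves Eq.~\eqref{eq:dysonerr}.

\emph{The noise kernel.} Equations~\eqref{eq:W} and \eqref{eq:mats} imply, for both the exact and the Dyson kernels,
\begin{equation}
S(t)=\frac{\varphi(t)}\beta+\int_0^\infty du\,\frac{K(t+u)-K(t-u)}{\beta\,(e^{2\pi u/\beta\hbar}-1)} .
\end{equation}
Both response kernels are odd and have slope at most $\lambda^2\Omega^2$. With $1/(e^x-1)\le e^{-x/2}/x$,
\begin{equation}
\frac{|S-S_{\rm Dy}|}{\lambda^2}\le\frac{t\Delta(t)}\beta+\int_0^\infty du\,\frac{\hbar\,e^{-\pi u/\beta\hbar}}{2\pi u}\min\{4\Omega^2u,\,2\Delta(t+u)\}=O(N^{-1/2}\ln N).
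\end{equation}
The molecular factors in Eq.~\eqref{eq:emb} are bounded independently of $N$, and $\lambda^2\propto1/N$. Together with Result~\ref{r2}, this proves the last claim. \hfill$\square$

\section{Relative error of thermal rates}\label{app:rate}

\emph{The rate as the evolution of one vector.} Let $X=i[P,e^{-\beta H/2}]/\sqrt{Z_F}$, the commutator familiar from the skew information \cite{wigner}. Define $C(t)=\langle X,e^{-iHt/\hbar}Xe^{iHt/\hbar}\rangle$. In the eigenbasis of $H$, a pair of states with Bohr frequency $\omega$ contributes to $C$ with the factor $4\sinh^2x$, where $x=\beta\hbar\omega/4$. It contributes to the integrand of Eq.~\eqref{eq:mst} with the factor $\omega^2$. The ratio is $(2/\beta\hbar)^2(x/\sinh x)^2$.

The function $x/\sinh x$ is the characteristic function of a logistic distribution. Hence
\begin{equation}\label{eq:smooth}
\Phi=\Big(\frac2{\beta\hbar}\Big)^2\int_0^tdt'\,\mathbb E\,C(t'+\tau),
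\end{equation}
where $\tau$ is the sum of two independent logistic variables. The expansion $(x/\sinh x)^2=1-x^2/3+x^4/15-\dots$ gives $\mathbb E\tau^4=(\beta\hbar)^4/160$.

\emph{Imaginary time.} Let $X(s)$ be $X$ with $\mathbf R$ replaced by $s\mathbf R$. The Feynman-Kac formula for the nuclear coordinates $x$ of the explicit system gives the operator-valued kernel
\begin{equation}\label{eq:FK}
X(s;x,x')=i[P(x)-P(x')]\int d\mathcal M_{xx'}\,w(s),\qquad
w(s)=Z_F^{-1/2}\,\mathcal T\exp\Big[-\int_0^{\beta/2}d\beta'\,H_F\big(sj(\beta')\big)\Big].
\end{equation}
Here $\mathcal M_{xx'}$ is the positive path measure of $e^{-\beta H_m/2}$, $j_k=\bm\lambda_k\cdot\mathbf R$ along the path, and $H_F(j)$ is $H_F$ with $y_k\to y_k-j_k$. Note that $|j|\le\hbar\nu/\sqrt\Theta$.

For real $j$, $H_F(j)$ is a translate of $H_F$. For $s=s_1+is_2$,
\begin{equation}
H_F(sj)=H_F(s_1j)-\tfrac12s_2^2|j|^2-is_2\,j\cdot(y-s_1j).
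\end{equation}
In a Trotter product for $w(s)$, the last term contributes only unitaries. H\"older's inequality for Schatten norms \cite{simon}, used as in Gaussian domination \cite{dls}, bounds the $n$ remaining operator factors by $\|e^{-\beta H_F/2n}\|_{2n}^n=Z_F^{1/2}$. With $1/\Theta\le\beta$ we obtain
\begin{equation}
\|w(s)\|_2\le e^{b^2s_2^2},\qquad b=\beta\hbar\nu/2\le1/4 .
\end{equation}
Because the path measure is positive, this implies $\|X(s)\|_2\le e^{b^2|s|^2}\|X(0)\|_2$, with $\|X(0)\|_2^2=\beta\hbar\Phi_Q$. This step is what makes all errors relative. From here on we normalize $\|X(0)\|_2=1$.

Expand the entire function $X(s)=\sum_is^iX_i$. Cauchy's estimate on $|s|=1/b$ gives $\|X_i\|_2\le e\,b^i$. The first two coefficients are explicit. $X_0$ is a product of a molecular factor with $\rho^{1/2}$, and
\begin{equation}
X_1=\beta\sum_a\int_0^{1/2}du\;M_a(u)\otimes\rho^uY_a\rho^{1/2-u}.
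\end{equation}
Positivity in Eq.~\eqref{eq:FK} gives $\|M_a(u)\|_2\le\lambda_ar_a$. For the field factors we have
\begin{equation}
\|\rho^uY_a\rho^{1/2-u}\|_2\le\sqrt\Theta,\qquad\|Y_{a'}(t)\rho^uY_a\rho^{1/2-u}\|_2\le\sqrt{13}\,\Theta .
\end{equation}
Both follow from the three-lines theorem in $u$. On the line ${\rm Re}\,u=0$ they are Result~\ref{r1}. On the line ${\rm Re}\,u=1/2$ the first is again the variance bound, and the second follows from $\|Y\rho^{1/2}Y'\|_2^2\le\langle Y^4\rangle^{1/2}\langle Y'^4\rangle^{1/2}$. Taking adjoints gives the same bounds for multiplication from the right.

\emph{Real time.} Use the interaction picture of $H_m+H_{\rm dse}+H_F$, with the generator $v(t)=[V(t),\cdot\,]/\hbar$ on Hilbert-Schmidt operators. Set $c_0=c_1=1$ and $c_n=\sqrt{13}$ for $n\ge2$. Since $e<\sqrt{13}$, the estimates above give
\begin{equation}\label{eq:table}
\|v^lX_i\|_2\le c_{l+i}\,(2\nu)^l\,b^i\qquad\text{if }l+i\le2\text{ or }l=0 .
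\end{equation}
They also hold after free evolution of $X_i$.

Expand $C(t)$ in terms with $X_i$ on the left, $X_{i'}$ on the right and $k$ generators. The terms with $i+i'+k\le2$ define $C_{\rm emb}$, and through Eq.~\eqref{eq:smooth} they define $\Phi_{\rm emb}$. They contain at most two field operators and are therefore fixed by the analytic continuation of Eq.~\eqref{eq:J}. Terms of total order one vanish. So do those of order three under inversion symmetry.

Consider the remainder after all terms of total order below $n$, with $n\le4$. If $i+i'<n$, apply Eq.~\eqref{eq:rem} with $n-i-i'$ generators. These can always be divided between the two sides so that Eq.~\eqref{eq:table} applies. If $i+i'\ge n$, use unitarity alone. With $h=2\nu|t|$, the remainder for $n=3,4$ is at most
\begin{equation}
13\Big[\sum_{p<n}(p+1)\frac{b^ph^{n-p}}{(n-p)!}+\frac{(n+1)b^n}{(1-b)^2}\Big]\le13\,\frac{(h+6b)^n}{n!}.
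\end{equation}
We used $(p+1)!\le6^p$ for $p<n$ and $\frac{16}9(n+1)!\le6^n$.

For $n=2$, all generators can act on $X_0$, one at a time. The remainder is at most
\begin{equation}
\tfrac12h^2+2bh+\Big[\Big(1+b+\frac{\sqrt{13}\,b^2}{1-b}\Big)^2-1-2b\Big]\le\tfrac12h^2+2bh+15b^2 .
\end{equation}
Removing $H_{\rm dse}$ from the real-time evolution of the zeroth-order term adds at most $|t|\hbar\nu^2/2\Theta\le bh/2$. Thus $C$ differs from its cavity-free value by at most $(h+6b)^2/2$.

\emph{Collecting terms.} We have $h+6b=2\nu(|t|+\frac32\beta\hbar)$ and $(\mathbb E\tau^4)^{1/4}<\beta\hbar/2$. Minkowski's inequality gives $\mathbb E(|t'+\tau|+\frac32\beta\hbar)^n\le(t'+2\beta\hbar)^n$ for $n\le4$. Insert this into Eq.~\eqref{eq:smooth} and restore the normalization. The errors of $\Phi$ are at most
\begin{equation}
\frac{4\Phi_Q}{\beta\hbar}\,g_n\frac{(2\nu)^n\,t_*^{n+1}}{(n+1)!},\qquad g_2=1,\quad g_3=g_4=13 .
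\end{equation}
The resulting constants $8/3$, $52/3$ and $104/15$ lie below $C_2$, $C_3$ and $C_4$.

Finally, $Z=\|Qe^{-\beta H/2}\|_2^2/Z_F$. The same argument at $t=0$, with $Q(x)$ in place of $i[P(x)-P(x')]$, defines $Z_{\rm emb}$ and gives relative errors $g_n(6b)^n/n!$. These are below $\delta_n$ because $t_*\ge2\beta\hbar$. Equation~\eqref{eq:rate} follows by taking the ratio $\Phi/Z$. \hfill$\square$

\end{document}
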